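\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fr}{\mathrm{f}}
\newcommand{\pk}{\mathrm{p}}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\title{The process diagram of two speed TASEP\\ for all block sizes and jump rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study TASEP started from every second site of a half-line, with jump rate $\alpha$ for the first $M$ particles and rate one for the others. Borodin, Ferrari and Sasamoto found its limit processes along space-like paths for fixed $M$, and for $M=\infty$, $\alpha=2$. We let $M\in\N\cup\{\infty\}$, the rate $\alpha$ and the label of the observed particle depend on time in an arbitrary way. We determine the large time fluctuations in every case, without the space-like restriction.

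Away from shocks, each limit is built from the directed landscape and at most two finite families of Brownian motions. At a shock, two such limits compete and are independent. In particular, the Airy$_{2\to1}$ line of the diagram changes when $M$ reaches order $t^{1/3}$, and the wall regime lies on a crossover from finite GUE, through the Laguerre orthogonal ensemble, to the Airy$_1$ process.
\end{abstract}

\section{Introduction}

We study the totally asymmetric simple exclusion process (TASEP) with two jump rates. Particles start from every second site of a left half-line of $\Z$. Each attempts unit steps to the right, and an attempt succeeds if the target site is empty. The $M$ rightmost particles, called $\alpha$-particles, make attempts at rate $\alpha$. The others, called normal, make them at rate one. We ask how the $n$th normal particle fluctuates at a large time $t$.

For $\alpha=1$ one sees the Airy$_2$ process in the rarefaction fan, the Airy$_1$ process in the flat region, and the Airy$_{2\to1}$ process between them \cite{BFS08}. Borodin, Ferrari and Sasamoto \cite{BFS09} drew the process diagram for fixed $M$, $\alpha<1$ and $n$ proportional to $t$. It also contains Dyson's Brownian motion, the transition of \cite{BBP}, a shock, and a process $\mathcal A_{2\to1,M,\kappa}$ near $\alpha=1/2$, $n=t/4$. Separately, they treated $M=\infty$, $\alpha=2$ and bounded $n$, where the $\alpha$-particles form a wall. Their limits are obtained for correlation kernels, and only along space-like paths.

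Later work added further points to the picture. Ferrari \cite{Fer18} found the law at the shock behind a fixed number of densely packed slow particles. For $M=\infty$, Ferrari and Nejjar obtained a product of two GOE Tracy--Widom laws at the shock \cite{FNa} and analyzed the window $1-\alpha\asymp t^{-1/3}$ \cite{FNb}; see also \cite{QR}. Deterministic walls were studied in \cite{BBF,Ger}. For equal rates and general initial data the limit is the KPZ fixed point \cite{MQR}, which is governed by the directed landscape \cite{DOV,DV}. For unequal rates there are exact formulas \cite{BLSZ,MR}, and one-point variational formulas when finitely many rates are modified \cite{CLW}. A random matrix analogue of growing $M$ was studied in \cite{Pec}.

In this paper we determine the diagram on the whole parameter space. The numbers $M$, $\alpha$ and $n$ may be any functions of $t$. From them we compute a few explicit quantities. Whenever these converge, which is always the case along a subsequence, we identify the limit of the particle positions as a space-time field (Theorems~\ref{ThmMain} and~\ref{ThmShock}). The theorems assume only $\alpha t\to\infty$, and the remaining case is elementary (Remark~\ref{RemBounded}). The regimes of \cite{BFS09} are special cases, now including time-like separated points. Several others seem not to have been found for this model before. Among them are the transitions at $M\asymp t^{1/3}$ and $M\asymp t^{2/3}$, Brownian motions reflected off an Airy process, and a shock with a finite GUE factor and a GOE factor. Our limits are given by variational formulas; we do not compute kernels.

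The one integrable input is the convergence of a homogeneous block of particles to the Airy sheet, for arbitrary aspect ratio, due to Dauvergne, Nica and Vir\'ag \cite{DNV,DV}. The difficulty is uniformity. The two blocks may fluctuate on unrelated scales, either may be too short to have an Airy limit, and the relevant part of the initial condition may straddle both. We handle these situations with a single estimate, Lemma~\ref{LemCone}, whose constants do not depend on the rates. Its proof uses comparison with stationary systems, in the spirit of \cite{BCS}, and a version of a generating function identity from \cite{Rains,EJS}.

\vspace{0.5em}\emph{Outline.} Section~\ref{SectModel} states the results and describes the diagram. Section~\ref{SectPassage} contains the estimates on passage times. Section~\ref{SectTransition} proves convergence around one characteristic, and Section~\ref{SectShock} treats the shock.

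\section{Model and Results}\label{SectModel}

Let $M\in\{1,2,\dots,\infty\}$ and $\alpha>0$. Particles carry the labels $j>-M$. Particle $j$ has position $x_j(s)$ at time $s$ and a Poisson clock of rate $v_j$, where
\begin{equation}
x_j(0)=-2j,\qquad v_j=\begin{cases}\alpha,& j\le 0,\\ 1,& j\ge1.\end{cases}
\end{equation}
Our particle $j$ is particle $M+j$ of \cite{BFS09}. We observe the system around particle $n\ge1$ at time $t$. The dependence of $M,\alpha,n$, and of quantities built from them, on $t$ is usually suppressed.

Two auxiliary systems run on the same clocks. In the \emph{free} system $x^\fr$ the $\alpha$-particles are removed. In the \emph{packed} system $x^\pk$ they are kept, and the normal particles start from $x_j^\pk(0)=-j$. As in \cite{Fer18}, and by (\ref{eqVar}) below,
\begin{equation}\label{eqMin}
x_j(s)=\min\{x_j^\fr(s),x_j^\pk(s)\},\qquad j\ge1 .
\end{equation}

\subsubsection*{Macroscopic description}
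Put $\phi_v(w)=w/(v-w)$. In a stationary flow of speed $w$, this is the mean number of empty sites in front of a particle of rate $v$. A characteristic needs time $\phi_v'(w)=v/(v-w)^2$ to pass that particle. Let $\beta=\min\{1,\alpha\}$, and let $z$ be the unique minimizer on $[\beta/2,\beta)$ of the convex function
\begin{equation}
w\mapsto -wt+n\phi_1(w)+M\,(\phi_\alpha(w)-1)^+ ,
\end{equation}
with the convention $\infty\cdot0=0$. Set
\begin{equation}
s_*=t-n\phi_1'(z),\qquad s_M=M\phi_\alpha'(z).
\end{equation}
The characteristic of the flow of speed $z$ through $(t,n)$ leaves the $\alpha$-particles at time $s_*$, or misses them if $s_*<0$. The one-sided derivatives at the minimizer give
\begin{equation}\label{eqFO}
s_*\le s_M\Id_{[z\ge\alpha/2]},\qquad\text{and}\qquad s_*\ge s_M\Id_{[z>\alpha/2]}\ \text{ if }z>\beta/2 .
\end{equation}

The fluctuation scale $\sigma$, the correlation time $\ell$ and the share $\theta\in[0,1]$ of $\sigma^3$ due to the $\alpha$-particles are
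\begin{equation}\label{eqSigma}
\sigma^3=z^2\Big(\frac{t-s_*^+}{1-z}+\frac{s_*^+}{\alpha-z}\Big),\qquad \ell=\frac{2\sigma^2}{z},\qquad \theta=\frac{z^2s_*^+}{(\alpha-z)\sigma^3}.
\end{equation}
For $v\in\{1,\alpha\}$ we also define
\begin{equation}
a_v=\frac{\sigma(v-z)}{z},\qquad \lambda_v=2a_v\,\frac{2z-v}{v},\qquad b=-\frac{s_*}{\ell},\qquad c=\frac{s_M-s_*}{\ell}\ge0 .
\end{equation}
The rescaled initial condition is the following broken line $f_t$. It is continuous on $(-\infty,c]$ with $f_t(0)=0$, it has slope $\lambda_1$ on $(-\infty,b)$ and slope $\lambda_\alpha$ on $(b,c)$, and it equals $-\infty$ on $(c,\infty)$.

The rescaled field of normal particles is
\begin{equation}\label{eqX}
X_t(j,y)=f_t(b)-\frac{x_j(s)+1-zs+j/(1-z)}{\sigma},\qquad s=t+\frac{j-n}{(1-z)^2}+\ell y .
\end{equation}
Thus $X_t(n,0)$ is the rescaled $x_n(t)$. The rescaled label is
\begin{equation}\label{eqU}
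u(j)=1+\frac{j-n}{z a_1^3},\qquad j\ge0 .
\end{equation}

\subsubsection*{Limit fields}
Functions $\varphi_t$ converge \emph{hypographically} to $\varphi$ if, for each $x$, one has $\limsup\varphi_t(x_t)\le\varphi(x)$ for all $x_t\to x$, and $\varphi_t(x_t)\to\varphi(x)$ for some $x_t\to x$.

\begin{defin}\label{DefConv}
A sequence of data $(t,M,\alpha,n)$ with $t\to\infty$ and $\alpha t\to\infty$ is \emph{convergent} if $\theta,a_1,a_\alpha,\lambda_1,b$ have limits $\bar\theta,\bar a_1,\bar a_\alpha,\bar\lambda_1,\bar b$ in $[-\infty,\infty]$, and $f_t^*$ has a hypographic limit $f$. Here $f_t^*=f_t$, except in the \emph{reduced case}, where $\bar a_1<\infty$ or $\bar\lambda_1=-\infty$. In that case $f_t^*=f_t$ on $[b,\infty)$ and $f_t^*=-\infty$ on $(-\infty,b)$.
\end{defin}

By compactness, \emph{every} sequence with $t\to\infty$ and $\alpha t\to\infty$ has a convergent subsequence. In the situations below, $\bar a_\alpha<\infty$ forces $M$ to be eventually constant and $\bar\theta>0$, while $\bar a_1<\infty$ forces $n$ to be eventually constant (Lemma~\ref{LemParam}).

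Let $\cL(x,u;y,u')$, $u<u'$, be the directed landscape \cite{DOV}. It is continuous, its increments over disjoint time intervals are independent, and they compose by maximizing over the intermediate point. The variable $\cL(x,0;y,u)+(x-y)^2/u$ is $u^{1/3}$ times a GUE Tracy--Widom variable. For independent two-sided Brownian motions $B_i$ of variance $2$, let
\begin{equation}
\cB^a_m(x;y)=\max_{x=x_0\le\dots\le x_m=y}\ \sum_{i=1}^m\big(B_i(x_i)-B_i(x_{i-1})\big)-2a(y-x),
\end{equation}
with value $-\infty$ for $x>y$. Let $\widetilde\cB$ be a copy of $\cB$, and take $\cL,\cB,\widetilde\cB$ independent.

\begin{defin}\label{DefLimit}
For a convergent sequence define
\begin{equation}
g(y)=\begin{cases}
f(y),&\text{if }\bar\theta=0,\\
\sup_x\{f(x)+\cL(x,0;y,\bar\theta)\},&\text{if }\bar\theta>0,\ \bar a_\alpha=\infty,\\
f(\min\{y,\bar b\})+\cB^{\bar a_\alpha}_M\big(0;(y-\bar b)^+\big),&\text{if }\bar a_\alpha<\infty .
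\end{cases}
\end{equation}
If $\bar a_1=\infty$, set
\begin{equation}\label{eqLim1}
\cX(u,y)=\sup_x\{g(x)+\cL(x,\bar\theta;y,u)\},\qquad u>\bar\theta,\ y\in\R,
\end{equation}
and, if moreover $\bar\theta>0$, set $\cX(\bar\theta,y)=g(y)$ for $y>\bar b$. If $\bar a_1<\infty$, set
\begin{equation}\label{eqLim2}
\cX(j,y)=\sup_x\Big\{g(x)+\widetilde\cB^{\bar a_1}_j\Big(x;y+\frac{j}{2\bar a_1^2}\Big)\Big\}-\frac{j}{\bar a_1}
\end{equation}
for $j\ge1$ and $y+j/(2\bar a_1^2)>\inf\{x:g(x)>-\infty\}$. The points at which $\cX$ has been defined are called \emph{admissible}.
\end{defin}

The point corresponding to $x_n(t)$, namely $(1,0)$ or $(n,0)$, is admissible in both theorems below. We write $X_t\to\cX$ for the following statement, jointly in distribution at any finite number of admissible points. If $\bar a_1=\infty$, then $X_t(j,y)\to\cX(u,y)$ for any labels $j=j(t)\ge1$ with $u(j)\to u$. If $\bar a_1<\infty$, then $X_t(j,y)\to\cX(j,y)$ for fixed $j$.

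\begin{thm}\label{ThmMain}
For every convergent sequence with $\bar\lambda_1>-\infty$, we have $X_t\to\cX$.
\end{thm}

The hypothesis always holds for $\alpha\ge1$. In particular the theorem covers the free system, because $x^\fr_{j+1}+2$ is the model with $M=1$ and $\alpha=1$. For $n\ge2$, let $X_t^\fr$ be its rescaled field around $x^\fr_n(t)$, built from the data $(t,1,1,n-1)$. Let $X_t^\pk$ be (\ref{eqX}) with $x^\pk_j$ in place of $x_j$. In view of (\ref{eqMin}), the next theorem settles the remaining case.

\begin{thm}\label{ThmShock}
Consider a convergent sequence with $\bar\lambda_1=-\infty$, so that eventually $\alpha<1$. Put $\nu_*=(2-\alpha)(3-\alpha)/8$. In statements about $X_t^\fr$, assume that $n\ge2$ and that its data are convergent too.
\begin{itemize}
\item[(a)] If $n\le\nu_*t$, then $X_t^\pk\to\cX$. On the particles $j\le n$, the fields $X^\pk_t$ and $X^\fr_t$ converge jointly, and their limits are independent.
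\item[(b)] If $n\ge\nu_*t$, then $\Pb(x_j(s)=x_j^\fr(s))\to1$ whenever $j\le n$ and $(s,j)$ corresponds to an admissible point of $X_t^\fr$. This includes $(s,j)=(t,n)$.
\end{itemize}
\end{thm}

For $n=1$ the free system is not needed, since $|x_1-x_1^\pk|\le1$.

\begin{remark}\label{RemBounded}
If $\alpha t$ stays bounded, then $x_n^\pk(t)=x_0((t-n)^+)-n$ with probability tending to one. The right side is independent of $x^\fr$ and has fluctuations of order one. Indeed, clock $0$ rings a tight number of times in $[0,t]$, and with high probability these times are at distance at least $t^{2/3}$ from each other and from $t-n$. Each jump of particle $0$ creates a hole, which passes the packed particles at rate one, with fluctuations of order $t^{1/2}$. So the holes do not meet, and exactly those created before time $t-n$ pass particle $n$.
\end{remark}

\subsubsection*{Process diagram}
If $\bar a_1=\bar a_\alpha=\infty$, then $\cX$ is the KPZ fixed point started from $f$. It gives the Airy$_2$, Airy$_{2\to1}$ or Airy$_1$ process when $f$ is finite at one point only, affine on a half-line, or affine on $\R$. A finite $\bar a_\alpha$ inserts $M$ Brownian motions before the landscape. A finite $\bar a_1$ turns the normal particles into Brownian motions, each reflected off the preceding one, with the first reflected off $g$. The following cases are obtained by evaluating (\ref{eqFO}) and (\ref{eqSigma}).

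\vspace{0.5em}\noindent\emph{(1) Fixed $M$.} For fixed $\alpha<1$ and $n\sim\nu t$ with $\nu<(1-\alpha)^2$, we have $\bar\theta=1$ and $\bar a_\alpha=M^{1/3}$. Up to an affine term, $g$ is then the top particle of Dyson's Brownian motion \cite{OY}. For $\alpha<1/2$ this describes $x^\pk$. For $\alpha\in(1/2,1)$ and $n=(1-\alpha)^2t+O(t^{2/3})$, we have $\bar a_\alpha<\infty$, $\bar\theta<1$ and $\bar\lambda_1=\infty$. For $\alpha=\frac12(1+\kappa t^{-1/3})$ and $n=t/4+O(t^{2/3})$, the slope $\bar\lambda_1$ is finite and $\bar a_\alpha+\bar\lambda_1/2=2^{-1/3}\kappa$. The last two are the regimes of $\mathcal A_{{\rm DBM}\to2}$ and $\mathcal A_{2\to1,M,\kappa}$ in \cite{BFS09}.

\vspace{0.5em}\noindent\emph{(2) The transition at $M\asymp t^{1/3}$.} Fix $\alpha\in(1/2,1)$, and let $n=\lfloor t/4\rfloor$ and $Mt^{-1/3}\to\mu\in[0,\infty)$. The second piece of $f_t$ shrinks to a jump at the origin, and
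\begin{equation}
\cX(u,y)=\max\Big\{\cL(0,0;y,u),\ \sup_{x\le0}\cL(x,0;y,u)-d\Big\},\qquad d=2^{4/3}\mu\,\frac{1-\alpha}{2\alpha-1}.
\end{equation}
So the Airy$_{2\to1}$ line of \cite{BFS09} persists for $M=o(t^{1/3})$. On the scale $M\asymp t^{1/3}$ it is replaced by a family which tends to the Airy$_2$ case as $\mu\to\infty$.

\vspace{0.5em}\noindent\emph{(3) Transitions at $M\asymp t^{2/3}$.} Let $M\sim\mu t^{2/3}$. For $\alpha=1-\kappa t^{-1/3}$ and $n=t/4+O(t^{2/3})$, both pieces of the broken line survive. The slope changes by $2^{2/3}\kappa$ at $\bar b$, and the second piece has length $2^{2/3}\mu$. The window of \cite{FNb} corresponds to $\mu=\infty$. For fixed $\alpha\in(1,2)$ and $n=\lfloor(1-\alpha/2)^2t\rfloor$, the function $f$ is zero on a bounded interval and $-\infty$ elsewhere.

\vspace{0.5em}\noindent\emph{(4) Walls.} Fix $n$, and let $M=\infty$ and $\alpha=2(1-\e)$ with $\e\to0$. Then $z=1-\max\{\e,\sqrt{n/t}\}$, and there are five regimes.
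\begin{center}
\begin{tabular}{l|l|l}
 & $g$ & limit of the normal particles\\ \hline
$\e\sqrt t\to-\infty$ & finite only at $0$ & no wall; ${\rm GUE}(n)$ law\\
$\e\sqrt t$ converges & affine on a half-line & reflection off a linear wall\\
$t^{-1/2}\ll\e\ll t^{-1/3}$ & identically $0$ & the same, in equilibrium\\
$\e\sim\kappa t^{-1/3}$, $\kappa>0$ & rescaled Airy$_1$ & reflection off an Airy$_1$ wall\\
$\e\gg t^{-1/3}$ & rescaled Airy$_1$ & Airy$_1$ process
\end{tabular}
\end{center}
The wall of \cite{BFS09} is $\e=0$. In the third line the one-point law is, up to an affine map, that of the largest eigenvalue of a Laguerre orthogonal ensemble, by \cite{NR,FW}. In the fourth line $\bar a_1^3=n+\kappa^3$ and $\bar\theta=\kappa^3/(n+\kappa^3)$; compare the deformed GOE laws of \cite{LNR}. If in that line $M=t/2+O(t^{2/3})$ instead, the wall is an Airy$_{2\to1}$ process.

\vspace{0.5em}\noindent\emph{(5) Shocks.} Theorem~\ref{ThmShock}(a) gives a product law where the two terms of (\ref{eqMin}) compete. In the following examples $x_n^\fr(t)$ has GOE Tracy--Widom fluctuations of order $t^{1/3}$. For fixed $\alpha<1/2$ and $M=o(t)$, we have $\sigma\asymp t^{1/2}M^{-1/6}$, so the free term acts as a cut-off. It cuts off the ${\rm GUE}(M)$ law for fixed $M$, as in \cite{Fer18}, and the GUE Tracy--Widom law if $M\to\infty$. For fixed $\alpha<1$ and $M=\lfloor\mu t\rfloor$ both factors are visible. The packed factor is of Airy$_2$, Airy$_{2\to1}$ or Airy$_1$ type according as $\mu$ is below, equal to or above $\alpha(1-\alpha)/(4(2-\alpha))$. The last case gives the law of \cite{FNa}. For fixed $M$ and $\alpha\asymp t^{-1/3}$ we have $\sigma\asymp t^{1/3}$, and the law is the product of a ${\rm GUE}(M)$ and a GOE distribution function.

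\section{Passage times and estimates}\label{SectPassage}

Let $P_j$ be independent Poisson processes on $\R$ with rates $v_j$. We call $\R\times\{j\}$ \emph{row $j$}, and $\{0\}\times\Z$ the \emph{axis}. For $p=(s,k)$ and $q=(s',j)$ with $k\le j$, let
\begin{equation}
\Lambda(p;q)=-\min_{s=s_k\le s_{k+1}\le\dots\le s_j=s'}\ \sum_{i=k+1}^jP_i(s_{i-1},s_i],
\end{equation}
with value $-\infty$ if there is no such path. For every intermediate row, $\Lambda(p;q)$ is the maximum of $\Lambda(p;r)+\Lambda(r;q)$ over $r$ in that row. The process $x_j+j$ is $P_j$ reflected so as to stay below $x_{j-1}+j-1$. Iterating the reflection formula gives
\begin{equation}\label{eqVar}
-x_j(s)-j-1=\max_{-M\le k<j}\big\{k+\Lambda((0,k);(s,j))\big\}.
\end{equation}
We call the points $(0,k)$, $k\ge -M$, \emph{sources}. The \emph{normal sources} $k\ge0$ alone give $x^\fr$, and the \emph{$\alpha$-sources} $k\le-1$ alone give $x^\pk$. Since $\Lambda((0,k);q)$ is nonincreasing in $k$, we also have
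\begin{equation}\label{eqDrop}
|x_j-x_j^\pk|\le j,\qquad j\ge1 .
\end{equation}

In the rest of this section the rates $v_j$ are arbitrary. A \emph{frame} is a pair $(z,\sigma)$ of positive numbers with $z$ smaller than all rates. As before, $\ell=2\sigma^2/z$ and $a_v=\sigma(v-z)/z$. With sums over $k<i\le j$, define
\begin{equation}
A_w(p;q)=-w(s'-s)+\sum\phi_{v_i}(w),\qquad K(p;q)=\frac{\Lambda(p;q)-A_z(p;q)}{\sigma}.
\end{equation}
We extend $A_w$ additively to all pairs of points. Coordinates $\xi$ and $u$ are defined, up to additive constants, by
\begin{equation}
\xi(q)-\xi(p)=\frac1\ell\Big(s'-s-\sum\phi'_{v_i}(z)\Big),\qquad u(j)-u(k)=\sum\frac{v_i}{za_{v_i}^3}.
\end{equation}
We write $u(p)=u(k)$, and $K_{k,j}(x,y)=K(p;q)$ when $\xi(p)=x$ and $\xi(q)=y$. One step up the axis, into a row of rate $v$, changes
\begin{equation}\label{eqStep}
\xi\ \text{ by }-\frac{v}{2za_v^2},\qquad u\ \text{ by }\frac{v}{za_v^3},\qquad \frac{A_z}{\sigma}\ \text{ by }\frac1{a_v}.
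\end{equation}
As $v/z=1+a_v/\sigma$, all three changes vanish when $\sigma,a_v\to\infty$. Replacing $\sigma$ by $\eta\sigma$ multiplies $K,\xi,u,a_v$ by $\eta^{-1},\eta^{-2},\eta^{-3},\eta$. Reversing both time and the order of the rows exchanges the roles of $p$ and $q$; we call this \emph{reversal}.

\subsection{Homogeneous blocks}

\begin{prop}\label{PropBlock}
Let $\sigma\to\infty$, and let the rows $k+1,\dots,j$ have a common rate $v$.
\begin{itemize}
\item[(a)] \emph{(\cite{DNV,DV})} If $a_v\to\infty$, $u(k)\to u_1$ and $u(j)\to u_2>u_1$, then $K_{k,j}\to\cL(\cdot,u_1;\cdot,u_2)$ in law, uniformly on compact sets.
\item[(b)] If $a_v\to a\in(0,\infty)$ and $j-k=m$ is fixed, then
\[
K_{k,j}\big(x,y-mv/(2za_v^2)\big)\to\cB_m^a(x;y)-m/a
\]
in law, jointly in $m$ and uniformly on compact subsets of $\{x\le y\}$. Both sides equal $-\infty$ for $x>y$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{PropBlock}]
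For (b), apply Donsker's theorem to the processes $\sigma^{-1}(z\ell x-P_i(0,\ell x])$, which have drift $-2a_v$ and variance $2v/z\to2$, and use (\ref{eqStep}).

For (a) we only have to match the notation of the cited results. By scaling, assume $v=1$ and $u(j)-u(k)=1$. Then $N=j-k\to\infty$ by (\ref{eqStep}). Discretize time with a mesh $h$ tending to zero so fast that, with probability tending to one, passage times in the relevant window change by at most $2$. This gives the Sepp\"al\"ainen--Johansson model with odds $\pi\sim h$. Its multi-path passage times are described by $N$ nonintersecting Bernoulli walks \cite[Section~6]{DNV}.

Let $G(m)=(\sqrt{m\pi}-\sqrt N)^2/(1+\pi)$ for $m\pi>N$, and put $\chi^3=[G'(1-G')]^2/(2G'')$ and $\tau=2\chi^2/(G'(1-G'))$. Theorem~1.5 of \cite{DNV} states the following for arbitrary sequences $\pi$ and $m$ with $\chi\to\infty$. The lowest walks, subtracted from the tangent to $G$ at $m$ and rescaled by $\tau$ in time and $\chi$ in space, converge locally uniformly to the parabolic Airy line ensemble. Take $m=\lfloor N/(h(1-z)^2)\rfloor$. For $h$ small enough, $\chi\sim\sigma$, $h\tau\sim\ell$, and the tangent is $-A_z+o(\sigma)$.

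By shift invariance and reversal, this convergence holds from every fixed starting point and to every fixed end point. Theorem~1.14 of \cite{DV} states that these two properties imply locally uniform convergence of the passage times to the Airy sheet $\cL(\cdot,0;\cdot,1)$. See also \cite[Section~13]{DV}.
\end{proof}

\subsection{An estimate uniform in the rates}

\begin{lem}\label{LemCone}
Fix $\delta,\Theta>0$. Let $\partial$ be a subset of a row or of the axis, lying on or below row $j$. Let $p_0\in\partial$ satisfy $u(j)-u(p_0)\le\Theta$, and normalize $\xi(p_0)=0$. Assume that $\sigma\ge16\delta$, and that $a_{v_i}\ge16\delta$ for each row $i\le j$ which lies above some point of $\partial$. Then, for all $p\in\partial$ and all $q$ in row $j$,
\begin{align}
K(p;q)&\le Z-2\delta|\xi(q)-\xi(p)|+\tfrac12\delta\big(|\xi(p)|+|\xi(q)|\big)\label{eqCone1}\\
&\le Z-\tfrac32\delta|\xi(p)|+\tfrac52\delta|\xi(q)| .\label{eqCone2}
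\end{align}
Here $Z\ge0$ satisfies $\Pb(Z>r)\le Ce^{-r/C}$, with $C$ depending only on $\delta$ and $\Theta$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{LemCone}]
By monotone convergence we may assume that $\partial$ has a lowest row $k_0$. Let $w=z(1+\gamma/\sigma)$ with $\gamma\in\{-\delta,0,\delta\}$. On row $k_0$, let $-S$ be an independent two-sided Poisson counting process of rate $w$. Extend it upwards by $S(q)=\max_p\{S(p)+\Lambda(p;q)\}$, the maximum being over row $k_0$. Then $\Lambda(p;q)\le S(q)-S(p)$ for all $p,q$.

The field $S$ describes stationary queues in series, so Burke's theorem applies \cite{Bur,Kelly}. Along each row, $-S$ is a Poisson process of rate $w$. At each time $s$, the gaps $S(s,i)-S(s,i-1)$ are independent and geometric, with ratios $w/v_i$ and means $\phi_{v_i}(w)$. Put
\[
\widehat S(p)=\sigma^{-1}\big(S(p)-S(p_0)-A_z(p_0;p)\big),
\]
so that $K(p;q)\le\widehat S(q)-\widehat S(p)$. Let $q_0$ be the point of row $j$ with $\xi(q_0)=0$.

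\vspace{0.5em}\emph{(1) Along $\partial$ and along row $j$.} On a row, the mean of $\widehat S$ has slope $-2\gamma$ in $\xi$. On the axis the slope is $-2\gamma/(1-\gamma/a_v)$, which is within $\delta/4$ of $-2\gamma$.

Let $W$ be a centered increment of $\widehat S$ over a stretch of $\xi$-length $d$. Tilting its law by $e^{\rho W}$ with $|\rho|\le\delta$ replaces $w$ by some $r$ with $|r-z|\le3\delta z/\sigma$. The variance of $S$ is then $r\le2z$ per unit time on a row, and $r\phi_v'(r)\le2z\phi_v'(z)$ per step on the axis. So the tilted variance of $W$ is at most $4d$, and $\ln\E e^{\rho W}\le2\rho^2d$. The maximal inequality for exponential supermartingales, with $\rho=\pm\delta/8$, gives
\begin{equation}\label{eqWalk}
\begin{aligned}
|\widehat S(p)+2\gamma\xi(p)|&\le Z_1+\tfrac12\delta|\xi(p)|,&&p\in\partial,\\
|\widehat S(q)-\widehat S(q_0)+2\gamma\xi(q)|&\le Z_1+\tfrac12\delta|\xi(q)|,&&q\text{ in row }j,
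\end{aligned}
\end{equation}
where $\Pb(Z_1>r)\le8e^{-\delta r/8}$.

\vspace{0.5em}\emph{(2) From $p_0$ to $q_0$.} Write $p_0=(s_0,k)$ and $q_0=(s_0+T,j)$. Splitting paths according to where they enter the quadrant with corner $p_0$, we get $S(q_0)-S(p_0)=\max\{H_w,V_w\}$, where
\begin{align*}
H_w&=\max_{s\ge s_0}\{S(s,k)-S(p_0)+\Lambda((s,k);q_0)\},\\
V_w&=\max_{k<i\le j}\{G_{k+1}+\dots+G_i+\Lambda((s_0,i-1);q_0)\},
\end{align*}
and the $G_i$ are the gaps at time $s_0$. The gaps, the increments along row $k$ after $s_0$, and the clocks in the quadrant are independent. We can therefore give the row and the gaps different parameters, and set $S^{w,w'}=\max\{H_w,V_{w'}\}$.

We have $S^{w,w'}=\sum_iG_i-J$, where $J$ counts the departures from queue $j$ during $(s_0,s_0+T]$. The factor $(w/w')^{\sum G_i}$ tilts the gap parameter from $w'$ to $w$, and after this tilt $J$ is Poisson with mean $wT$. Hence, for $w'<w<\min_iv_i$,
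\begin{equation}\label{eqRains}
\E\,(w/w')^{S^{w,w'}}=e^{-(w-w')T}\prod_{i=k+1}^j\frac{v_i-w'}{v_i-w}=\exp\int_{w'}^wA_r(p_0;q_0)\,\frac{dr}{r}.
\end{equation}
Since $\xi(q_0)=\xi(p_0)$, we have for $|r-z|\le2\delta z/\sigma$
\[
A_r(p_0;q_0)-A_z(p_0;q_0)=\sum_{i=k+1}^j\frac{v_i(r-z)^2}{(v_i-z)^2(v_i-r)}\le5\delta^2\Theta\sigma .
\]
Let $w_\pm=w\pm\delta z/\sigma$. Then $H_w\le S^{w,w_-}$ and $V_w\le S^{w_+,w}$. Both $\ln(w/w_-)$ and $\ln(w_+/w)$ are at least $\delta/(2\sigma)$. So (\ref{eqRains}) and Markov's inequality give
\begin{equation}\label{eqDiag}
\Pb\big(\widehat S(q_0)\ge5\delta^2\Theta+r\big)\le2e^{-\delta r/2},\qquad r\ge0 .
\end{equation}

Now insert (\ref{eqWalk}) and (\ref{eqDiag}) into $K(p;q)\le\widehat S(q)-\widehat S(p)$, with $\gamma=\pm\delta$ chosen to have the sign of $\xi(q)-\xi(p)$. This proves (\ref{eqCone1}), and (\ref{eqCone2}) follows.
\end{proof}

\subsection{Thin blocks and localization}
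The next lemma is a form of slow decorrelation \cite{CFP} for arbitrary rates. It says that a block with vanishing $u$-length does not affect the fluctuations.

\begin{lem}\label{LemThin}
Let $\sigma\to\infty$, and let $a_{v_i}\to\infty$ uniformly over the rows crossed below.
\begin{itemize}
\item[(a)] Let $\partial$ be a subset of a row or of the axis, lying on or below row $j$. Suppose that $|\xi|\le R$ on $\partial$ for a fixed $R$, and that $\sup_{p\in\partial}(u(j)-u(p))\to0$. Then, for every fixed $L$,
\[
\sup_{p\in\partial,\ q\text{ in row }j}\big(K(p;q)+L|\xi(p)-\xi(q)|\big)^+\to0\quad\text{in probability.}
\]
\item[(b)] Let $k\le j$ and $u(j)-u(k)\to0$. For deterministic $q$ in row $j$ there is a random $p$ in row $k$ such that $\xi(p)-\xi(q)\to0$ and $K(p;q)\to0$ in probability. The same holds with $p$ deterministic and $q$ random.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{LemThin}]
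Fix a small $\eta>0$. Eventually Lemma~\ref{LemCone} applies in the frame $(z,\eta\sigma)$, with $\delta=\Theta=1$.

(a) Split $\partial$ into at most $2R\eta^{-2}+1$ pieces whose $\xi$-diameter in the new frame is at most one. On the $i$th piece, (\ref{eqCone1}) gives $K\le Z_i+1-|\xi(p)-\xi(q)|$ in that frame. In the original frame this reads
\[
K(p;q)+\eta^{-1}|\xi(p)-\xi(q)|\le\eta\,(1+\max\nolimits_iZ_i).
\]
The right side has mean $O(\eta\ln(1/\eta))$. Let $\eta\to0$.

(b) Work in the new frame, with $\partial$ equal to row $k$ and $q_0=q$. Use the field $S$ of the previous proof with $\gamma=0$. The variable $\widehat S(q)$ has mean zero, so $\E|\widehat S(q)|$ is bounded by (\ref{eqDiag}). Let $p$ attain the maximum defining $S(q)$. This point does not depend on $\eta$. By (\ref{eqWalk}) and (\ref{eqCone2}),
\[
\widehat S(q)-Z_1-\tfrac12|\xi(p)|\le \widehat S(q)-\widehat S(p)=K(p;q)\le Z-\tfrac32|\xi(p)| .
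\]
So $\E|\xi(p)-\xi(q)|$ and $\E|K(p;q)|$ are bounded by an absolute constant. In the original frame they are $O(\eta^2)$ and $O(\eta)$, which proves the first claim. The second follows by reversal.
\end{proof}

\begin{lem}\label{LemTube}
In the setting of Proposition~\ref{PropBlock}(a), let $p$ and $q$ lie in rows $k$ and $j$ and have fixed $\xi$-coordinates. Let $E_R$ be the event that some optimal path $(s_i)$ for $\Lambda(p;q)$ has $|\xi(s_i,i)|>R$ for some $i$. Then $\limsup\Pb(E_R)\to0$ as $R\to\infty$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{LemTube}]
Take $R>\max\{|\xi(p)|,|\xi(q)|\}$. Along a path, $\xi$ increases continuously within rows and decreases at changes of row. So on $E_R$ the path crosses $\xi=R$ or $\xi=-R$ within some row $i\in(k,j]$. Fix the sign. Let $r_i$ be the point of row $i$ with $\xi=\pm R$, and let $r_i'=r_i-(0,1)$. Cutting the path at the crossing gives
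\[
K(p;q)\le K(p;r_i)+K(r_i';q)+1/a_v .
\]
Since $K(p;q)$ is tight, it suffices to show that $\max_iK(p;r_i)$ and $\max_iK(r_i';q)$ are very negative, with high probability, for large $R$. By reversal we consider only the first. We use a stopping argument of L\'evy--Ottaviani type.

Add rows of rate $v$ up to a row $m$ with $u(m)-u(j)\to1$. By Proposition~\ref{PropBlock}(a), applied along subsequences, there is $C$ such that eventually $\Pb(K(r_i;r_m)\ge-C)\ge1/2$ for all $i\in(k,j]$. By shift invariance, $C$ does not depend on $R$. The variable $K(r_i;r_m)$ is independent of the rows up to $i$, and $K(p;r_m)\ge K(p;r_i)+K(r_i;r_m)$. Stopping at the first $i$ with $K(p;r_i)\ge-L$, we get
\[
\Pb\big(\max\nolimits_iK(p;r_i)\ge-L\big)\le2\,\Pb\big(K(p;r_m)\ge-L-C\big).
\]
The right side tends to $2\Pb(\cL(\xi(p),u_1;\pm R,u_2+1)\ge-L-C)$. For each $L$ this vanishes as $R\to\infty$.
\end{proof}

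\section{Transition processes and wall regime}\label{SectTransition}

We return to two rates and to the frame $(z,\sigma)$ of Section~\ref{SectModel}. We prove Theorem~\ref{ThmMain} together with the convergence $X_t^\pk\to\cX$ of Theorem~\ref{ThmShock}(a). Throughout the section, the hypotheses of one of these two statements are in force.

\begin{lem}\label{LemParam}
\begin{itemize}
\item[(a)] $\sigma\to\infty$. If $\bar\theta<1$, then $z$ is bounded away from zero.
\item[(b)] Eventually $a_1,a_\alpha\ge1$. If $\bar a_1<\infty$, then $z\to1$ and $n$ is eventually constant. If $\bar a_\alpha<\infty$, then eventually $c=0$ and $M$ is constant, and
\[
\bar\theta=M/\bar a_\alpha^3,\qquad \bar b=-M/(2\bar a_\alpha^2),\qquad f(\bar b)=-M/\bar a_\alpha .
\]
\item[(c)] Eventually $f_t^*(0)=0$. Moreover $f_t\le0$ on $[b,c]$, and $f_t(x)\le\max\{-\lambda_1,0\}\,|x|$ for all $x$.
\end{itemize}
\end{lem}

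\begin{proof}[Proof of Lemma~\ref{LemParam}]
(a) If $s_*>0$, then $z\ge\alpha/2$ by (\ref{eqFO}), so $\alpha-z\le z<1$. Hence $\sigma^3\ge z^2t$ in all cases. It remains to consider subsequences with $z\to0$, that is, $\alpha\to0$. There $-\lambda_1\sim2\sigma/z\to\infty$, so we are in Theorem~\ref{ThmShock}(a) and $n\le3t/4$. Then eventually $s_*\ge t/5$ and $\sigma^3\ge zs_*\ge\alpha t/10\to\infty$. Also $1-\theta=O(z^2t/\sigma^3)=O(\alpha)$.

(b) If $z\le v/2$, then $a_v\ge\sigma$. If $z>\alpha/2$, then $s_*=s_M$, so $c=0$ and $\theta=M\alpha/(za_\alpha^3)$. If $z>1/2$, then $s_*\ge0$, so $1-\theta=n/(za_1^3)$. Since $\theta\in[0,1]$, this gives $a_1,a_\alpha\ge1$. The other claims follow from these identities, from $v/z=1+a_v/\sigma$, and from the identities $b=-a_\alpha\theta/2$ and $f_t(b)=\lambda_\alpha b$, which hold when $s_*\ge0$.

(c) By (\ref{eqFO}), $\lambda_\alpha>0$ implies $c=0$, $\lambda_\alpha<0$ implies $b\ge0$, and $\lambda_1>0$ implies $b\le0$. These three implications give both bounds on $f_t$. For the first claim we need $b\le0$ in the reduced case. If $\bar a_1<\infty$, this holds because $z>1/2$. In Theorem~\ref{ThmShock}(a), either $z>\alpha/2$ and $s_*=s_M>0$, or $z=\alpha/2$ and $s_*>0$ because $\nu_*<(1-\alpha/2)^2$.
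\end{proof}

Normalize $\xi(t,n)=0$ and $u(n)=1$. This agrees with (\ref{eqU}), and gives $\xi(0,0)=b$ and $\xi(0,-M)=c$. If $s_*\ge0$, then $u(0)=\theta$. Interpolate $\xi$ and $u$ linearly along the axis. By (\ref{eqSigma}) and (\ref{eqStep}), they vanish at the same real label $k_*\ge-M$, and
\begin{equation}\label{eqAxis}
d\xi=-\tfrac12a_v\,du\qquad\text{along the axis.}
\end{equation}

Let $\Sigma$ be the set of $\alpha$-sources in the reduced case, and the set of all sources otherwise. For $q$ in row $j$ with $\xi(q)=y$, put
\begin{equation}
X_j(y)=\max\big\{f_t(\xi(p))+K(p;q):\ p\in\Sigma\text{ below row }j\big\}.
\end{equation}
One step up the axis changes $(k-A_z)/\sigma$ by $(1-\phi_v(z))/\sigma$, which is $\lambda_v$ times the change of $\xi$. So, by (\ref{eqVar}), $X_j(y)$ equals $X_t^\pk(j,y)$ in the reduced case and $X_t(j,y)$ otherwise. When $\bar a_1<\infty$, these two differ by at most $j/\sigma\to0$, by (\ref{eqDrop}). In all cases it therefore suffices to find the limit of $X_j$. For $k<j$ we have
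\begin{equation}\label{eqRec}
X_j(y)=\max\Big\{\sup_x\big(X_k(x)+K_{k,j}(x,y)\big),\ Y_{k,j}(y)\Big\},
\end{equation}
where $Y_{k,j}$ is the contribution of the sources of $\Sigma$ in rows $k,\dots,j-1$.

\begin{proof}[Proof of Theorem~\ref{ThmMain} and of the convergence of $X_t^\pk$]
We apply the results of Section~\ref{SectPassage} countably many times. After passing to a subsequence and using Skorokhod's representation, we may assume that the resulting convergences hold almost surely and that each sequence of variables $Z$ stays bounded. Limits of disjoint blocks of rows are independent.

\vspace{0.5em}\emph{(1) Distant sources.} Let $j\ge k_*$ with $u(j)$ bounded. We claim that there are constants $\delta,D>0$ such that
\begin{equation}\label{eqFar}
f_t(\xi(p))+K(p;q)\le Z-\delta|\xi(p)|+D|\xi(q)|
\end{equation}
for all $p\in\Sigma$ below row $j$ and all $q$ in row $j$. In the reduced case, $D$ can be taken arbitrarily small.

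Apply (\ref{eqCone2}) to the sources, with base point $(0,\lfloor k_*\rfloor)$. Its coordinates are bounded, by (\ref{eqStep}). Every $\delta\le1/16$ is allowed, since $a_1,a_\alpha\ge1$. This proves the claim for sources with $f_t\le0$.

By Lemma~\ref{LemParam}(c), it remains to treat the normal sources when $\lambda_1<0$, outside the reduced case. Then $\lambda_1$ is bounded, and $a_1\ge\sigma\to\infty$ because $z<1/2$. It suffices to use (\ref{eqCone2}) with a fixed $\delta\ge2|\lambda_1|$. If $\bar a_\alpha=\infty$, this is allowed. If $\bar a_\alpha<\infty$, we apply it to the normal sources only, with base point $(0,0)$, whose coordinates $b$ and $\theta$ are bounded. This proves (\ref{eqFar}). In particular,
\begin{equation}\label{eqEnv}
X_j(y)\le Z+D|y| .
\end{equation}

\vspace{0.5em}\emph{(2) Crossing a homogeneous block.} Let $k_*\le k<j$, with $u(j)$ bounded and with a common rate $v$ on rows $k+1,\dots,j$. Suppose that $X_k\to\varphi$ hypographically, with $\varphi\not\equiv-\infty$. We claim that $F_t(y)=\sup_x(X_k(x)+K_{k,j}(x,y))$ behaves as follows.
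\begin{itemize}
\item[(L)] If $a_v\to\infty$, $u(k)\to u_1$ and $u(j)\to u_2>u_1$, then $F_t\to\sup_x\{\varphi(x)+\cL(x,u_1;\cdot,u_2)\}$ locally uniformly.
\item[(T)] If $a_v\to\infty$ and $u(j)-u(k)\to0$, and if near $y$ the convergence of $X_k$ is uniform and $\varphi$ is continuous, then $F_t(y)\to\varphi(y)$.
\item[(B)] If $\bar a_1<\infty$, $k=0$, $j$ is fixed and $\varphi=g$, then $F_t(y)$ converges to (\ref{eqLim2}) at admissible points.
\end{itemize}
Apply (\ref{eqCone2}) to row $k$ with $\delta=D$. In case (B) we first choose $D\le1/16$. Together with (\ref{eqEnv}) this gives
\begin{equation}\label{eqLoc}
X_k(x)+K_{k,j}(x,y)\le Z'-\tfrac12D|x|+\tfrac52D|y| .
\end{equation}
So only bounded $x$ matter. Now (L) follows from Proposition~\ref{PropBlock}(a), and (T) follows from the two parts of Lemma~\ref{LemThin}.

For (B), put $y'=y+j/(2\bar a_1^2)$. By Proposition~\ref{PropBlock}(b), every limit point of $F_t(y)$ lies between the value of (\ref{eqLim2}) with $x<y'$ and its value with $x\le y'$. In the reduced case, $g$ is continuous on a closed interval, possibly unbounded or a single point, and is $-\infty$ elsewhere. At an admissible point, $y'$ is strictly to the right of the left end of this interval. So the two values agree.

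\vspace{0.5em}\emph{(3) The first row when $\bar a_\alpha=\infty$.} If $\bar\theta=0$ and $\bar a_1<\infty$, let $k=0$. Otherwise use (\ref{eqAxis}) to choose $k$ with $u(k)\to0$ and $\xi(0,k)\to-\infty$, taking $k\ge0$ if $\bar\theta=0$. In both cases, for each $R$, the sources of $\Sigma$ with $|\xi|\le R$ eventually lie below row $k$. By (\ref{eqAxis}) they satisfy the hypotheses of Lemma~\ref{LemThin}. We claim that
\begin{equation}\label{eqFirst}
X_k\to f\quad\text{hypographically.}
\end{equation}

Let $y_t\to y$. By (\ref{eqFar}), sources with $|\xi|>R$ contribute at most $Z-\delta R+D|y_t|$ to $X_k(y_t)$. By Lemma~\ref{LemThin}(a), each other source contributes at most $f_t^*(\xi(p))-L|\xi(p)-y_t|+o(1)$, uniformly in $p$. The functions $f_t^*$ are uniformly bounded above on $[-R,R]$. Letting $L\to\infty$ and then $R\to\infty$ gives $\limsup X_k(y_t)\le f(y)$.

Conversely, let $f(y)>-\infty$. Across the rows involved, both $\xi$ and $f_t(\xi)$ change by $o(1)$ in one step along the axis. So there are deterministic $p_t\in\Sigma$ with $\xi(p_t)\to y$ and $f_t(\xi(p_t))\to f(y)$. Lemma~\ref{LemThin}(b) provides $y_t\to y$ with $\liminf X_k(y_t)\ge f(y)$. It is enough to do this for countably many points dense in the graph of $f$. This proves (\ref{eqFirst}).

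If $\bar\theta=0$, we have shown that $X_k\to g$. If $\bar\theta>0$, then $k<0$, and we apply (\ref{eqRec}) and (L) between rows $k$ and $0$. The term $Y_{k,0}$ tends to $-\infty$ locally uniformly, by (\ref{eqFar}), because its sources have $\xi\le\xi(0,k)$. Thus $X_0\to g$ locally uniformly.

\vspace{0.5em}\emph{(4) The first row when $\bar a_\alpha<\infty$.} Now $M$ is constant and $c=0$. Since $\Lambda((0,k);q)$ is nonincreasing in $k$, we have $X_0=K_{-M,0}(0,\cdot)+O(1/\sigma)$. So $X_0=-\infty$ to the left of $b$. By Proposition~\ref{PropBlock}(b) and Lemma~\ref{LemParam}(b), $X_0(b+\cdot)\to g(\bar b+\cdot)$ locally uniformly on $[0,\infty)$. If $\bar a_1<\infty$, this gives $X_0\to g$ hypographically.

If $\bar a_1=\infty$, choose $k>0$ with $u(k)\to\bar\theta$ and $\xi(0,k)\to-\infty$, and use (\ref{eqRec}) between rows $0$ and $k$. The argument for (\ref{eqFirst}) applies to each of the two terms. For the first term we use the points of row $0$ with weights $X_0$, the bound (\ref{eqLoc}) in place of (\ref{eqFar}), and rational $y>\bar b$ in the lower bound. The first term yields $g$ on $[\bar b,\infty)$. The second yields $f$ on $(-\infty,\bar b]$, and is absent in the reduced case. Hence $X_k\to g$ hypographically.

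\vspace{0.5em}\emph{(5) Conclusion.} If $\bar a_1<\infty$, then $X_0\to g$ and $\Sigma$ contains no normal sources. The result follows from (B).

Let $\bar a_1=\infty$. Steps (3) and (4) give a row $k\ge0$ with $u(k)\to\bar\theta$, $\xi(0,k)\to-\infty$ and $X_k\to g$. By (\ref{eqFar}), the sources in rows $\ge k$ are negligible in (\ref{eqRec}). Group the observed rows by the limit of $u$. From each group with limit larger than $\bar\theta$, select the lowest row. Apply (L) successively to the selected rows, starting from row $k$. The limiting sheets are independent, so they are distributed as increments of one directed landscape, and their composition gives (\ref{eqLim1}). The other rows of these groups have the same limits, by (T).

Finally, let $u(j)\to\bar\theta>0$ and $y>\bar b$. By (T), applied from row $0$, the first term of (\ref{eqRec}) tends to $g(y)$. The normal sources have $\xi\le b$, so they stay at a positive distance from $y$. Hence $Y_{0,j}(y)\to-\infty$, by (\ref{eqFar}) and by Lemma~\ref{LemThin}(a) with $L$ large. Thus $X_j(y)\to g(y)$.
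\end{proof}

\section{Shock regime}\label{SectShock}

It remains to prove the independence in Theorem~\ref{ThmShock}(a), and part (b). For the independence we follow the idea of \cite{FNa}: the two terms of (\ref{eqMin}) depend on the clocks near two different characteristics. Here the angle between the characteristics may exceed the order $t^{-1/3}$ by an arbitrarily slowly growing factor, which is why we need Lemma~\ref{LemTube}. The frame of the free system is
\begin{equation}
\tilde z=\max\{1/2,\,1-\sqrt{n/t}\},\qquad \tilde\sigma^3=\tilde z^2t/(1-\tilde z).
\end{equation}
Since $\bar\lambda_1=-\infty$, we have $z<1/2$ eventually, and $\bar a_1=\infty$.

\begin{proof}[Proof of the independence in Theorem~\ref{ThmShock}(a)]
Suppose first that $\bar\theta=1$. Then $u(j)\to1$ for all $1\le j\le n$. By (T), $X_t^\pk(j,y)-X_0(y)\to0$ in probability at admissible points. The function $X_0$ depends only on the clocks of the $\alpha$-particles, so it is independent of $x^\fr$.

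Now let $\bar\theta<1$. By Lemma~\ref{LemParam}(a), $z$ is bounded away from zero. From
\[
1-\theta=\frac{nz^2}{(1-z)^3\sigma^3},\qquad \sigma^3\ge z^2t,\qquad n\le t,
\]
we get $n\asymp\sigma^3\asymp t$. Hence $\tilde z$ is bounded away from one, and $\tilde\sigma\asymp t^{1/3}$. Both correlation times are of order $t^{2/3}$. Moreover, $\lambda_1\to-\infty$ gives
\begin{equation}\label{eqAngle}
(\tilde z-z)\,t^{1/3}\ge(1/2-z)\,t^{1/3}\to\infty .
\end{equation}

Consider a joint subsequential limit of the two fields at countably many points. Each marginal field is continuous at $u=1$. It therefore suffices to prove independence for labels $j\le n-\e t$, for every $\e>0$. By Section~\ref{SectTransition}, the limit of $X_t^\pk$ at such labels is a function of $g$ and of the limiting sheets of finitely many blocks of normal rows below $n-\e t$. Here $g$ is either deterministic or the limit of $X_0$, and $X_0$ is independent of all normal clocks. Likewise, the limit of $X^\fr_t$ is a function of such sheets in the frame $(\tilde z,\tilde\sigma)$. So we only need the asymptotic independence of two finite families of passage times, one in each frame.

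By Lemma~\ref{LemTube}, outside an event of arbitrarily small probability, each passage time is unchanged when its paths are restricted to stay within time $Rt^{2/3}$ of the corresponding characteristic, for a large fixed $R$. In row $j$ the two characteristics are at the times $t-(n-j)/(1-z)^2$ and $t-(n-j)/(1-\tilde z)^2$. For $j\le n-\e t$ these differ by at least $2\e t(\tilde z-z)$, which is much larger than $t^{2/3}$ by (\ref{eqAngle}). The two restricted families thus eventually use disjoint parts of the Poisson processes, and are independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmShock}(b)]
First we note that
\begin{equation}\label{eqStrength}
(1-\alpha)\,t^{1/3}\to\infty .
\end{equation}
Otherwise, along a subsequence, $\alpha/2\le z<1/2$ would give $1/2-z=O(t^{-1/3})$ and $\sigma=O(t^{1/3})$. Then $\lambda_1$ would be bounded.

We have $\nu_*-1/4=(1-\alpha)(4-\alpha)/8>0$, so $\tilde z=1/2$. The point $(s,j)$ therefore satisfies $s\asymp t$ and $s=t-4(n-j)+O(t^{2/3})$. As $n\ge\nu_*t$ and $j\le n$, there is a constant $C>0$ such that
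\[
j\ge m:=\lfloor\nu_*s-Ct^{2/3}\rfloor .
\]
By (\ref{eqStrength}), $m-s/4\to\infty$.

Each gap in front of a normal particle is initially at least as large in the free system as in the packed one. The common clocks preserve this order. So $x_j^\pk(s)-x_j^\fr(s)$ is nondecreasing in $j$. By (\ref{eqVar}), it is nonincreasing in $M$. It is thus enough to show that it is positive with high probability for $j=m$ and $M=\infty$.

The data $(s,\infty,\alpha,m)$ have $z=\alpha/2$, $f_s(b)=0$ and $z^2s\le\sigma^3\le s$. By (\ref{eqStrength}), they also have $\lambda_1\to-\infty$. Part (a) and Theorem~\ref{ThmMain}, applied along convergent subsequences, give
\[
x^\pk_m(s)=\frac{\alpha s}{2}-\frac{2m}{2-\alpha}+O_\Pb(t^{1/3}),\qquad x_m^\fr(s)=\frac s2-2m+O_\Pb(t^{1/3}),
\]
where $O_\Pb(t^{1/3})$ denotes $t^{1/3}$ times a tight variable. Therefore
\[
x^\pk_m(s)-x^\fr_m(s)=\tfrac14(1-\alpha)^2s-O\big((1-\alpha)t^{2/3}\big)+O_\Pb(t^{1/3}).
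\]
By (\ref{eqStrength}) the first term dominates the other two, and the claim follows from (\ref{eqMin}).
\end{proof}

\end{document}
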